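\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nn}{\operatorname{N}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\cal}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Exceptional characters and isotypies]
{On exceptional characters and isotypies in blocks with abelian inertial
quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

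\begin{document}

\begin{abstract}
We describe the irreducible characters and the generalized decomposition
numbers of any block of a finite group which has abelian defect group,
abelian inertial quotient and trivial K\"ulshammer-Puig class. We deduce
that these blocks have an ordinary basic set and satisfy the
Isaacs-Navarro congruences, which refine the Alperin-McKay Conjecture.
Under a condition on the action of the inertial quotient, we prove
Brou\'e's Isotypy Conjecture for them. In particular, for every prime and
every abelian defect group, this conjecture holds as soon as the inertial
quotient is cyclic and its order has at most two prime divisors. The
proofs use the recently established numerical form of Alperin's Weight
Conjecture, and not the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $G$ be a finite group and $p$ a prime. The McKay Conjecture compares
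the number of irreducible characters of $p'$-degree of $G$ with the same
number for a Sylow normalizer. In~\cite{Brunat}, Brunat verified the
inductive form of this conjecture for groups of type $E_6$ in defining
characteristic $p>3$, starting from the parametrization of semisimple
characters by semisimple classes and characters of their component
groups. The conjecture is now a theorem of Cabanes and
Sp\"ath~\cite{CS}. However, one expects much more than an equality of
numbers. Isaacs and Navarro~\cite[Conjecture B]{IN} predict that the
degrees of the height zero characters of a block $b$ and of its Brauer
correspondent are related by congruences modulo $p$; see~\cite{FT} for
finite reductive groups at the defining prime. When the defect group $D$
of $b$ is abelian, Brou\'e~\cite{Broue} proposed an explanation of these
coincidences: the two blocks should be isotypic. This means that their
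characters correspond, up to sign, in a way which is compatible with the
values on all $p$-sections.

For arbitrary $G$, $p$ and $D$, the Isotypy Conjecture has been attacked
one inertial quotient $E$ at a time. The case $E=1$ is that of nilpotent
blocks. Usami~\cite{Usami} treated $|E|\in\{2,3\}$ and
Puig-Usami~\cite{PU1,PU2} treated $|E|=4$. A few other small groups have
been handled since, mostly with restrictions on $p$;
see~\cite{Sambale}. The conjecture is also known when $[D,E]$ is
cyclic~\cite{Watanabe}, and for $p=2$ the classification of finite simple
groups gives much further information~\cite{EKKS}. As far as we know, it
was open in general even for $|E|=5$. One difficulty was that the number
of simple modules of $b$ was unknown. This number is now provided by the
proof of the blockwise Alperin Weight Conjecture in the
preprint~\cite{AWC}. We recall the statement in Theorem~\ref{awc}, and our
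main results depend on it.

Here we pass from this number to the character values for all abelian
inertial quotients at once, provided that the K\"ulshammer-Puig class is
trivial. The last condition is automatic if $E$ is cyclic or if $b$ is
principal. We obtain a Jordan decomposition for such a block: $\Irr(b)$ is
partitioned into series labelled by the $E$-orbits of characters $\lambda$
of $D$, the series of $\lambda$ has $|E_\lambda|$ elements, and the
generalized decomposition numbers are given by the same formula as for
$D\rtimes E$. The only difference is that the character groups of the
stabilizers $E_\lambda$ have to be replaced by orthonormal bases of class
functions which are closed under restriction. This is enough for the
Isaacs-Navarro congruences. When the bases can be taken to be the
character groups, we obtain an isotypy. We show that this is so if $E$ is
cyclic and $|E|$ has at most two prime divisors, if $[D,E]$ has rank at
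most $2$, or if the action of $E$ on $[D,E]$ is a direct product of
Frobenius actions. We do not prove the Isotypy Conjecture for every abelian
$E$, and we obtain nothing for non-abelian $E$. Remark~\ref{rk:limits}
explains where the method stops.

The descending induction on the subgroups of $D$ that we use is that of
Puig and Usami~\cite{PU1}. Bounding the number of characters by summing a
quadratic form over the rows of a generalized decomposition matrix is an
idea of Brauer~\cite{Brauer}. The strategy of deducing an isotypy from
Alperin's Conjecture appears, for elementary abelian defect groups of order
$8$, in the work of Kessar-Koshitani-Linckelmann~\cite{KKL}, who follow
Rouquier. The new point is that one quadratic form gives a sharp bound for
every abelian $E$. Alperin's Conjecture then places us in the case of
equality, and this case can be analyzed uniformly.

We proceed as follows. In Section~\ref{section1}, we show that the Brauer
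characters of the local blocks extend to their normalizers, and we use this
to glue generalized characters of centralizers; see
Proposition~\ref{glue}. In Section~\ref{section2}, we construct the
exceptional characters in Proposition~\ref{count} and prove the main
result, Theorem~\ref{main}. Section~\ref{section3} contains the
applications. Basic sets and generalized decomposition numbers are given in
Corollary~\ref{decomposition}, the Isaacs-Navarro congruences in
Theorem~\ref{congruence}, and the Isotypy Conjecture in
Theorem~\ref{isotypy} and Corollary~\ref{cases}.

\section{Blocks of abelian type}\label{section1}

\subsection{Notation}\label{notation}
We fix a $p$-modular system $(K,\cal O,k)$ which is large enough for all
groups considered, and write $\mathfrak p$ for the maximal ideal of
$\cal O$. As usual, character values are viewed both in $K$ and in $\C$.
Class functions are complex valued unless otherwise stated, and
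$\cyc{\,,\,}$ is their usual Hermitian product. We refer
to~\cite{Linckelmann,Navarro} for block theory.

Let $b$ be a block of $\cal OG$ with abelian defect group $D$, and let
$(D,e_D)$ be a maximal $b$-Brauer pair. We put $N=\Nn_G(D,e_D)$. The
inertial quotient $E=N/\Cen_G(D)$ is a $p'$-group acting faithfully on $D$.
For $Q\leq D$, we set
$$G_Q=\Cen_G(Q),\qquad E_Q=\Cen_E(Q),\qquad L_Q=D\rtimes E_Q,$$
and we denote by $e_Q$ the block of $G_Q$ such that
$(Q,e_Q)\leq(D,e_D)$. The following facts are standard;
see~\cite{AB,Linckelmann}.
\begin{enumerate}
\item If ${}^g(Q,e_Q)\leq (D,e_D)$, then $g\in NG_Q$.
\item The block $e_Q$ of $G_Q$ has maximal Brauer pair $(D,e_D)$ and
inertial quotient $E_Q$. The subpairs of $(D,e_D)$ in $G_Q$ are the pairs
$(R,e_{QR})$.
\item The idempotent $e_Q$ is also a block of $\Nn_G(Q,e_Q)$, with maximal
Brauer pair $(D,e_D)$ and inertial quotient $\Nn_E(Q)$. We have
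$|\Nn_G(Q,e_Q):G_Q|=|\Nn_E(Q):E_Q|$.
\item The block $e_D$ has a unique irreducible character $\zeta$ with $D$
in its kernel. Its restriction to the $p$-regular elements is the only
irreducible Brauer character of $e_D$.
\end{enumerate}

We say that $b$ is \emph{of abelian type} if $D$ and $E$ are abelian and
$\zeta$ extends to $N$. The last condition says that the
K\"ulshammer-Puig class of $b$ is trivial. It holds if $E$ is cyclic, and
also if $b$ is principal. If $b$ is of abelian type, then so are its Brauer
correspondent in $\Nn_G(D)$, the blocks in (2) and (3), and the block
$b\otimes 1$ of $G\times Z$ for any abelian $p$-group $Z$.

\subsection{Generalized decomposition maps}\label{sec:dec}
We write $\CF(e_Q)$ for the $\C$-span of $\Irr(e_Q)$, and $\CF'(e_Q)$ for
the subspace of functions vanishing on the $p$-singular elements. The
irreducible Brauer characters of $e_Q$, extended by zero, form a basis of
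$\CF'(e_Q)$. For $u\in D$, we define
$$d^u:\CF(e_Q)\rightarrow\CF'(e_{Q\cyc u})$$
by letting $d^u\chi$ be the $e_{Q\cyc u}$-component of the class function
of $G_{Q\cyc u}$ with value $\chi(us)$ at each $p$-regular element $s$ and
value $0$ elsewhere. By Brauer's Second Main Theorem and (1), the map
\begin{equation}\label{eq:sections}
\CF(e_Q)\rightarrow\bigoplus_{u}\CF'(e_{Q\cyc u}),\quad
\chi\mapsto(d^u\chi)_u,
\end{equation}
where $u$ runs over representatives of the $E_Q$-orbits on $D$, is a
bijective isometry. Moreover, $\chi$ is constant on the cosets of $Q$ if
and only if $d^{qu}\chi=d^u\chi$ for all $q\in Q$ and $u\in D$. The group
$L_Q$ has only one block, and the same notation and statements apply to
it.

We also need the construction of Brou\'e and Puig~\cite{BP}. If
$\kappa\in\Irr(D)$ is $E_Q$-stable and $\chi\in\Z\Irr(e_Q)$, then the class
function $\kappa*\chi$ defined by $d^u(\kappa*\chi)=\kappa(u)\,d^u\chi$
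lies in $\Z\Irr(e_Q)$. It has the same norm as $\chi$.

\begin{lemma}\label{central}
Let $Q\leq D$, $u\in D$ and $R=Q\cyc u$. For every $\chi\in\Irr(e_Q)$, we
have
$$|G_Q:G_R|\,\frac{(d^u\chi)(1)}{\chi(1)}\equiv|E_Q:E_R|
\pmod{\mathfrak p}.$$
In particular, $d^u\chi\neq0$.
\end{lemma}

\begin{proof}
This is well known, and we recall the argument. Replacing $G$ by $G_Q$, we
may suppose that $Q=1$. For a conjugate $v={}^gu$, put $f_v={}^ge_R$, and
let $t=\sum_v vf_v$, the sum being over the class of $u$. Then $t$ is
central in $\cal OG$. Since $(d^u\chi)(1)=\chi(ue_R)$, the left-hand side
is the value at $t$ of the central character of $\chi$. Its reduction is
thus the scalar by which $\Br_D(t)$ acts on the simple module of $e_D$.

As $D$ permutes the terms of $t$, we have $\Br_D(t)=\sum_v v\Br_D(f_v)$,
where $v$ now centralizes $D$. If $\Br_D(f_v)\neq0$, then $D$ lies in a
defect group of $f_v$. Such a group has order $|D|$ and contains $v$, so
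$v\in D$. In this case $v\Br_D(f_v)$ acts on the simple module as $1$ if
$f_v=e_{\cyc v}$, and as $0$ otherwise. By (1), the first possibility
occurs exactly when $v$ is in the $E$-orbit of $u$. This orbit has
$|E:E_R|$ elements.
\end{proof}

\subsection{Extendibility of Brauer characters}
The next statement is the case of abelian defect groups of the blockwise
Alperin Weight Conjecture; see~\cite[Theorem 1.1, Corollary 1.2]{AWC}. It
is the only result of that paper that we use.

\begin{theorem}\label{awc}
A block of a finite group with abelian defect group has as many irreducible
Brauer characters as its Brauer correspondent.
\end{theorem}

\begin{proposition}\label{extension}
Suppose that $b$ is of abelian type and let $Q\leq D$. Then the block $e_Q$
of $G_Q$ has exactly $|E_Q|$ irreducible Brauer characters, and each of
them extends to $\Nn_G(Q,e_Q)$.
\end{proposition}

\begin{proof}
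By the Fong-Reynolds correspondence, the irreducible Brauer characters of
the Brauer correspondent of $b$ are in bijection with those of $N$ lying
over the Brauer character of $e_D$. The latter extends to $N$ and $E$ is an
abelian $p'$-group, so there are $|E|$ of them. Hence, by
Theorem~\ref{awc}, the number of irreducible Brauer characters of any block
of abelian type is the order of its inertial quotient.

Put $M=\Nn_G(Q,e_Q)$ and $t=|M:G_Q|$. Then $e_Q$ has $|E_Q|$ irreducible
Brauer characters as a block of $G_Q$, and $t|E_Q|$ as a block of $M$. If
$\varphi$ is one of the former, then every irreducible Brauer character of
$M$ over $\varphi$ has degree at least $\varphi(1)$ and is a constituent of
$\Ind_{G_Q}^M\varphi$. So there are at most $t$ of them, and if there are
$t$, they all extend $\varphi$. The total count forces equality for every
$\varphi$.
\end{proof}

\subsection{A result of gluing}
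Let $\cal X$ be an $E$-stable set of subgroups of $D$ which is closed under
taking overgroups in $D$. A family $(\xi_R)_{R\in\cal X}$ with
$\xi_R\in\Z\Irr(e_R)$ is called \emph{coherent} if
\begin{equation}\label{eq:coherent}
{}^g\xi_R=\xi_{{}^gR}\quad\textrm{and}\quad d^u\xi_R=d^1\xi_{R\cyc u}
\end{equation}
for all $R\in\cal X$, $g\in N$ and $u\in D$. The following result is a
variant of the description of the trivial source ring by tuples of
characters of normalizers, due to Boltje and Carman~\cite{BC}.
Proposition~\ref{extension} allows us to work with centralizers only.

\begin{proposition}\label{glue}
If $b$ is of abelian type, then every coherent family on $\cal X$ extends
to a coherent family on the set of all subgroups of $D$.
\end{proposition}

\begin{proof}
We use the following properties of $p$-permutation modules;
see~\cite{BroueScott} and~\cite[Chapter 5]{Linckelmann}. If $Y$ is a
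$p$-permutation $kG$-module and $R$ is a $p$-subgroup, then the Brauer
quotient $Y(R)$ is a $p$-permutation module of $\Nn_G(R)/R$, and it lifts
uniquely to a $p$-permutation module over $\cal O$. The character of this
lift, evaluated at an element with $p$-part $u$ and $p'$-part $s$, is the
Brauer character of $Y(R\cyc u)$ at $s$. Furthermore, every projective
$k[\Nn_G(R)/R]$-module is $Y(R)$ for some $Y$ all of whose indecomposable
summands have vertex $R$. For such a $Y$, we have $Y(S)=0$ unless $S$ is
conjugate to a subgroup of $R$.

For $R\leq D$, let $\xi_R^Y$ be the $e_R$-component of the restriction to
$G_R$ of the character of the lift of $Y(R)$. We extend this notation
linearly to virtual modules. By the above and the Second Main Theorem,
$(\xi_R^Y)_{R\leq D}$ is coherent. It is thus enough to find a virtual
module $Y$ with $\xi^Y_R=\xi_R$ for all $R\in\cal X$.

We treat the $E$-orbits on $\cal X$ one after the other, by decreasing
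order of their members. Suppose that $Y$ is suitable for the orbits
preceding that of $R$, and put $\delta=\xi_R-\xi_R^Y$. By
Equation~(\ref{eq:coherent}), we have $d^u\delta=0$ for $u\notin R$ and
$d^u\delta=d^1\delta$ for $u\in R$. So $\delta$ is a generalized character
of $G_R/R$ vanishing on the $p$-singular elements. It is therefore an
integral combination of characters of projective indecomposable modules of
$G_R/R$ lying in $e_R$.

By Proposition~\ref{extension}, the head of such a module extends to
$\Nn_G(R,e_R)/R$. Since $|\Nn_G(R,e_R):G_R|$ is prime to $p$, the
projective cover of an extension restricts to the given projective module.
Inducing to $\Nn_G(R)/R$, we obtain a virtual $p$-permutation module $Y'$,
involving only modules with vertex $R$, such that $\xi_R^{Y'}=\delta$ and
such that $Y'(R)$ involves only the $\Nn_G(R)$-conjugates of $e_R$. If
$S\leq D$ satisfies $|S|\geq|R|$ and $\xi_S^{Y'}\neq0$, then $(S,e_S)$ is
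conjugate to $(R,e_R)$, so $S$ is in the $E$-orbit of $R$. Hence $Y+Y'$ is
suitable for the orbit of $R$ and for the preceding ones.
\end{proof}

\section{Exceptional characters}\label{section2}

From now on, $b$ is a block of abelian type.

\subsection{Admissible bases}\label{sec:admissible}
We put $\cal C=\{E_Q\,|\,Q\leq D\}$. This set contains $1$ and $E$ and is
closed under intersection. Every $H\in\cal C$ is the centralizer in $E$ of
$\Cen_D(H)$. For $F\leq E$ and $\lambda\in\Irr(D)$, we write $F_\lambda$
for the stabilizer of $\lambda$ in $F$.

\begin{lemma}\label{stabilizers}
Let $Q\leq D$ and $F=E_Q$.
\begin{enumerate}
\item For every $\lambda\in\Irr(D)$, we have $F_\lambda\in\cal C$.
\item The groups $F_\lambda$ with $1\neq\lambda\in\Irr(D/Q)$ are exactly
the $H\in\cal C$ such that $H\leq F$ and $\Cen_D(H)\neq Q$.
\item If $Q\neq D$, then there is $u\in D\setminus Q$ with
$E_{Q\cyc u}=1$.
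\end{enumerate}
\end{lemma}

\begin{proof}
For $H\leq E$, we have $D=\Cen_D(H)\times[D,H]$, and both factors are
$E$-stable. If $H=E_\lambda$, then $\lambda$ is trivial on $[D,H]$, so it
is fixed by the centralizer of $\Cen_D(H)$. Thus $E_\lambda\in\cal C$,
which gives (1).

An abelian $p'$-group acting faithfully on an abelian $p$-group has a
regular orbit. Indeed, the elements of order dividing $p$ form a faithful
semisimple module, and it suffices to choose a non-zero component in each
summand of a decomposition into simple modules. Applied to $F$ and $D$,
this gives (3) if $F\neq1$, and (3) is clear if $F=1$.

If $1\neq\lambda\in\Irr(D/Q)$ and $H=F_\lambda$, then $\lambda$ is trivial
on $Q[D,H]$, so $\Cen_D(H)\neq Q$. Conversely, let $H$ be as in (2). By
coprime action, $F/H$ acts faithfully on the non-trivial group
$\Cen_D(H)/Q\simeq D/Q[D,H]$. Hence it has a regular orbit on the
non-trivial characters of this group.
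\end{proof}

An \emph{admissible family} consists of an orthonormal basis $\Omega_H$ of
the space $\CF(H)$ of functions on $H$, for each $H\in\cal C$, such that
$\Omega_1=\{1\}$ and such that restriction maps $\Omega_F$ into $\Omega_H$
whenever $H\leq F$. For example, $\Omega_H=\Irr(H)$ is admissible. Every
$\omega\in\Omega_H$ satisfies $\omega(1)=1$. For $H\leq F$ in $\cal C$,
Frobenius reciprocity gives
\begin{equation}\label{eq:fibre}
\Ind_H^F\omega=\sum_{\omega'\in\Omega_F,\ \omega'|_H=\omega}\omega',
\end{equation}
and evaluation at $1$ shows that this sum has $|F:H|$ terms.

If $H$ fixes $\lambda\in\Irr(D)$ and $\omega\in\CF(H)$, we write
$\lambda\omega$ for the class function $vh\mapsto\lambda(v)\omega(h)$ of
$DH=D\rtimes H$. For $Q\leq D$, $F=E_Q$ and $\omega\in\Omega_{F_\lambda}$,
we define
$$X^Q_{\lambda,\omega}=\Ind_{DF_\lambda}^{L_Q}(\lambda\omega).$$
By Clifford theory, these functions form an orthonormal basis of
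$\CF(L_Q)$ when $\lambda$ runs over representatives of the $F$-orbits on
$\Irr(D)$. We identify $\CF(F)$ with a subspace of $\CF(L_Q)$ by inflation,
so that $X^Q_{1,\omega}=\omega$.

The elements of $E_R$ are representatives of the $p$-regular classes of
$L_R$. For $\omega\in\CF(H)$, let $\omega^R\in\CF'(L_R)$ be the function
equal to $\omega$ on $H\cap E_R$ and to $0$ on $E_R\setminus H$. If
$H\leq F=E_Q$ fixes $\lambda$, then the induction formula gives
\begin{equation}\label{eq:induced}
d^u\Ind_{DH}^{L_Q}(\lambda\omega)=
\Big(\sum_{x\in F/H}\lambda({}^xu)\Big)\,\omega^{Q\cyc u}.
\end{equation}

\subsection{Local isometries}\label{sec:local}
We are going to construct an admissible family together with bijective
isometries $\Gamma_R:\CF'(L_R)\rightarrow\CF'(e_R)$ for $R\leq D$. They
will be equivariant, which means that
\begin{equation}\label{eq:equivariant}
{}^g(\Gamma_R(\xi))=\Gamma_{{}^gR}({}^g\xi)\quad\textrm{for }g\in N,
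\end{equation}
where $N$ acts on $D\rtimes E$ through $E$. Once $\Gamma_S$ is defined for
all $S\geq R$, Equation~(\ref{eq:sections}) shows that there is a unique
bijective isometry $I_R:\CF(L_R)\rightarrow\CF(e_R)$ such that
\begin{equation}\label{eq:defI}
d^u\circ I_R=\Gamma_{R\cyc u}\circ d^u\quad\textrm{for all }u\in D.
\end{equation}
It extends $\Gamma_R$. The property that we want is
\begin{equation}\label{eq:goal}
I_R(X^R_{\lambda,\omega})\in\pm\Irr(e_R)\quad\textrm{for all }
\lambda\textrm{ and }\omega.
\end{equation}

\begin{convention}\label{conv}
Until the end of~\S\ref{sec:count}, we fix a proper subgroup $Q$ of $D$ and
put $F=E_Q$. We suppose that $\Omega_{E_R}$ and $\Gamma_R$ have been
defined for all $R\leq D$ with $|R|>|Q|$, that these bases satisfy the
conditions for an admissible family, and that
Equations~(\ref{eq:equivariant}) and~(\ref{eq:goal}) hold for these $R$.
\end{convention}

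Let $\cal J$ be the set of characters in $\Irr(e_Q)$ with $Q$ in their
kernel, let $W$ be its $\C$-span, and let $V=\CF(L_Q/Q)$. We write $V^0$
and $W^0$ for the kernels of $d^1$ on $V$ and on $W$. On these subspaces,
$d^u$ vanishes for all $u\in Q$. So Equation~(\ref{eq:defI}), for
$u\notin Q$, already defines a bijective isometry
$$I^0:V^0\rightarrow W^0.$$
The orthogonal complements of $V^0$ in $V$ and of $W^0$ in $W$ consist of
the functions killed by all $d^u$ with $u\notin Q$. The map $d^1$ sends
them bijectively onto $\CF'(L_Q)$ and $\CF'(e_Q)$ respectively, and divides
scalar products by $|Q|$. Both have dimension $|F|$ by
Proposition~\ref{extension}, so $\dim V=\dim W$. If $\Lambda$ is a set of
representatives of the $F$-orbits on $\Irr(D/Q)$, this reads
\begin{equation}\label{eq:number}
|\cal J|=\sum_{\lambda\in\Lambda}|F_\lambda|.
\end{equation}

For $1\neq\lambda\in\Lambda$, the basis $\Omega_{F_\lambda}$ is already
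defined, by Lemma~\ref{stabilizers}(2). For $\omega\in\Omega_{F_\lambda}$,
we put
$$f_{\lambda,\omega}=\Ind_{DF_\lambda}^{L_Q}\big((\lambda-1)\omega\big)
=X^Q_{\lambda,\omega}-\Ind_{F_\lambda}^F\omega.$$
These functions lie in $V^0$ and are linearly independent. There are
$\dim V-|F|$ of them, so they form a basis of $V^0$. Since $F$ is abelian,
we have
\begin{equation}\label{eq:norm}
\cyc{f_{\lambda,\omega},f_{\lambda,\omega}}=1+|F:F_\lambda|.
\end{equation}

\begin{lemma}\label{integral}
Every $I^0(f_{\lambda,\omega})$ is a generalized character of $G_Q$.
\end{lemma}

\begin{proof}
Put $H=F_\lambda$ and $Z=\lambda(D)$, and let $\iota\in\Irr(Z)$ be the
inclusion of $Z$ in $\C^\times$. We apply Proposition~\ref{glue} to the
block $e_Q\otimes1$ of $G_Q\times Z$, which has defect group $D\times Z$
and inertial quotient $F$. Let $\cal X$ be the set of subgroups of
$D\times Z$ which properly contain $Q\times1$.

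Let $P\in\cal X$, and let $R$ be its projection to $D$. The centralizer of
$P$ is $G_R\times Z$, and the corresponding block is $e_R\otimes1$. Let
$O_P$ be the set of characters $\mu$ in the $F$-orbit of $\lambda$ such
that $\mu(v)=z$ for all $(v,z)\in P$. The group $E_R$ acts on $O_P$, and
all stabilizers are equal to $H_R=H\cap E_R$. If $O_P$ is empty, we put
$\xi_P=0$. Otherwise $R\neq Q$, and we put
$$\xi_P=\sum_{\mu\in O_P/E_R}\ \sum_{j=0}^{|Z|-1}
I_R\left(\Ind_{DH_R}^{L_R}(\mu^j\,\omega|_{H_R})\right)\times\iota^{-j}.$$
This is a generalized character, by Equations~(\ref{eq:fibre})
and~(\ref{eq:goal}). Let $(u,z)\in D\times Z$ and $P'=P\cyc{(u,z)}$.
Equations~(\ref{eq:induced}) and~(\ref{eq:defI}) give
\begin{equation}\label{eq:xiP}
\begin{split}
d^{(u,z)}\xi_P&=\sum_{\mu\in O_P}\sum_{j=0}^{|Z|-1}\mu(u)^jz^{-j}\,
\Gamma_{R\cyc u}(\omega^{R\cyc u})\\
&=|Z|\,|O_{P'}|\;\Gamma_{R\cyc u}(\omega^{R\cyc u}),
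\end{split}
\end{equation}
where the last expression means $0$ if $O_{P'}$ is empty. This depends only
on $P'$, so $d^{(u,z)}\xi_P=d^1\xi_{P'}$. Moreover, $|O_{P'}|$ is constant
on the $F$-orbit of $P'$. Together with Equation~(\ref{eq:equivariant}),
this shows that $(\xi_P)_{P\in\cal X}$ is coherent.

We extend this family, and write its member at $Q\times1$ as
$\xi=\sum_j\xi_j\times\iota^{-j}$ with $\xi_j\in\Z\Irr(e_Q)$. Then
$$d^u\xi_j=\frac1{|Z|}\sum_{z\in Z}z^j\,d^{(u,z)}\xi.$$
For $(u,z)\notin Q\times1$, the function $d^{(u,z)}\xi$ is given by
coherence and by Equation~(\ref{eq:xiP}). If $u\in Q$, it is zero for
$z\neq1$, so $d^u\xi_j$ does not depend on $j$. If $u\notin Q$, we get
$$d^u\xi_j=\Big(\sum_{x\in F/H}\lambda({}^xu)^j\Big)\,
\Gamma_{Q\cyc u}(\omega^{Q\cyc u}).$$
Comparing with Equation~(\ref{eq:induced}), we conclude that
$I^0(f_{\lambda,\omega})=\xi_1-\xi_0$.
\end{proof}

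\subsection{The case of equality}\label{sec:count}

\begin{proposition}\label{count}
After replacing some elements of $\cal J$ by their negatives, the following
holds. The set $\cal J$ is the disjoint union of a set $\cal U$ with $|F|$
elements and of pairwise distinct elements $\chi_{\lambda,\omega}$, for
$1\neq\lambda\in\Lambda$ and $\omega\in\Omega_{F_\lambda}$. For each
$\chi\in\cal U$ and each $\lambda\neq1$, there is
$\omega_{\chi,\lambda}\in\Omega_{F_\lambda}$ such that
\begin{equation}\label{eq:shape}
I^0(f_{\lambda,\omega})=\chi_{\lambda,\omega}-S_{\lambda,\omega},
\quad\textrm{where}\quad
S_{\lambda,\omega}=\sum_{\chi\in\cal U,\ \omega_{\chi,\lambda}=\omega}\chi.
\end{equation}
\end{proposition}

\begin{proof}
For $\chi\in\cal J$, $\lambda\in\Lambda$ and, if $\lambda\neq1$,
$\omega\in\Omega_{F_\lambda}$, we define
$$y_\chi(\lambda)=\cyc{\chi,I^0(\Ind_D^{L_Q}(\lambda-1))}
\quad\textrm{and}\quad
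a_\chi(\lambda,\omega)=\cyc{\chi,I^0(f_{\lambda,\omega})}.$$
We have $y_\chi(1)=0$. For $\lambda\neq1$, Equation~(\ref{eq:fibre}) gives
$y_\chi(\lambda)=\sum_\omega a_\chi(\lambda,\omega)$. By
Lemma~\ref{integral}, all these numbers are integers.

We first show that $y_\chi$ is not constant. Otherwise it is zero, and
$\chi$ is orthogonal to $I^0(\Ind_D^{L_Q}\eta)$ for every function $\eta$
on $D/Q$ with $\eta(1)=0$. Let $u$ be as in Lemma~\ref{stabilizers}(3), put
$R=Q\cyc u$, and let $\eta$ be the characteristic function of $uQ$. By
Equation~(\ref{eq:sections}), the scalar product in question is a positive
multiple of $\cyc{d^u\chi,\Gamma_R(\delta)}$, where $\delta$ is the
characteristic function of the identity of $L_R=D$. Now $\CF'(e_R)$ has
dimension $1$, and $d^u\chi\neq0$ by Lemma~\ref{central}. This is a
contradiction.

Put $n=|\Lambda|\geq2$. For distinct $\lambda,\mu\in\Lambda$, the function
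$\Ind_D^{L_Q}(\lambda-\mu)$ has norm $|F_\lambda|+|F_\mu|$, so that
\begin{equation}\label{eq:pairs}
\sum_{\chi\in\cal J}(y_\chi(\lambda)-y_\chi(\mu))^2=|F_\lambda|+|F_\mu|.
\end{equation}
For $y:\Lambda\rightarrow\Z$, let $q(y)$ be the sum of
$(y(\lambda)-y(\mu))^2$ over the two-element subsets of $\Lambda$. Suppose
that $y$ is not constant and takes its least value exactly $j$ times. Then
$$q(y)\geq j(n-j)\geq n-1.$$
If $q(y)=n-1$, then $y$ takes two consecutive values, one of them only
once. On the other hand, Equations~(\ref{eq:pairs}) and~(\ref{eq:number})
give
$$\sum_{\chi\in\cal J}q(y_\chi)=(n-1)\sum_{\lambda\in\Lambda}|F_\lambda|
=(n-1)\,|\cal J|.$$
Hence $q(y_\chi)=n-1$ for every $\chi$. Changing the sign of $\chi$ if
necessary, we may suppose that $y_\chi$ differs by a constant from the
characteristic function of some $\nu(\chi)\in\Lambda$.

Let $\cal J_\lambda$ be the set of $\chi$ with $\nu(\chi)=\lambda$. If
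$n\geq3$, then Equation~(\ref{eq:pairs}) gives
$|\cal J_\lambda|+|\cal J_\mu|=|F_\lambda|+|F_\mu|$ for all
$\lambda\neq\mu$, and therefore $|\cal J_\lambda|=|F_\lambda|$ for all
$\lambda$. If $n=2$, then changing the sign of $\chi$ exchanges the two
possible values of $\nu(\chi)$. By Equation~(\ref{eq:number}), we can then
choose the signs so that the same equalities hold. We put
$\cal U=\cal J_1$.

Now fix $\lambda\neq1$. The number $y_\chi(\lambda)$ is $1$ on
$\cal J_\lambda$, is $-1$ on $\cal U$, and is $0$ elsewhere. By
Equation~(\ref{eq:norm}), we have
$$\sum_{\chi\in\cal J}\ \sum_{\omega\in\Omega_{F_\lambda}}
a_\chi(\lambda,\omega)^2=|F_\lambda|+|F|=|\cal J_\lambda|+|\cal U|.$$
Each element of $\cal J_\lambda\cup\cal U$ contributes at least $1$ to the
left-hand side. So for such an element exactly one
$a_\chi(\lambda,\omega)$ is non-zero, and it equals $y_\chi(\lambda)$. For
the other elements of $\cal J$, all the $a_\chi(\lambda,\omega)$ vanish.
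This defines $\omega_{\chi,\lambda}$ for $\chi\in\cal U$, and a partition
of $\cal J_\lambda$ into possibly empty subsets $\cal J_{\lambda,\omega}$,
such that
$$I^0(f_{\lambda,\omega})=\sum_{\chi\in\cal J_{\lambda,\omega}}\chi
-S_{\lambda,\omega}.$$

It remains to see that $|\cal J_{\lambda,\omega}|=1$. This is clear if
$F_\lambda=1$. Otherwise, Lemma~\ref{stabilizers}(2) provides
$1\neq\mu\in\Lambda$ with $F_\mu=1$, and $\mu\neq\lambda$. Then $S_{\mu,1}$
is the sum of all elements of $\cal U$. Hence the number of terms of
$S_{\lambda,\omega}$ is
$$\cyc{f_{\lambda,\omega},f_{\mu,1}}=
\cyc{\Ind_{F_\lambda}^F\omega,\Ind_1^F1}=|F:F_\lambda|,$$
and we conclude with Equation~(\ref{eq:norm}).
\end{proof}

\subsection{Parametrization of the irreducible characters}
We will consider the following condition on the action of $E$ on $D$.
\begin{itemize}
\item[$(*)$] For every non-trivial $F\in\cal C$, there are
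$F_1,F_2\in\cal C$, proper in $F$ and possibly equal, such that
$H=(H\cap F_1)(H\cap F_2)$ for all $H\in\cal C$ with $H<F$.
\end{itemize}

\begin{theorem}\label{main}
Let $b$ be a block of abelian type. Then there are an admissible family
$(\Omega_H)_{H\in\cal C}$ and bijective isometries
$I_Q:\CF(L_Q)\rightarrow\CF(e_Q)$ for $Q\leq D$, with $I_D(1)=\zeta$, which
have the following properties.
\begin{enumerate}
\item We have ${}^g(I_Q(\xi))=I_{{}^gQ}({}^g\xi)$ for $g\in N$ and
$\xi\in\CF(L_Q)$.
\item We have $d^u\circ I_Q=I_{Q\cyc u}\circ d^u$ for $u\in D$.
\item The functions $I_Q(X^Q_{\lambda,\omega})$ are, up to sign, the
irreducible characters of $e_Q$.
\end{enumerate}
If Condition $(*)$ holds, then we can take $\Omega_H=\Irr(H)$ for all
$H\in\cal C$.
\end{theorem}

\begin{proof}
It suffices to construct the bases and the maps $\Gamma_Q$
of~\S\ref{sec:local}, and we do so by descending induction on $|Q|$. For
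$Q=D$, we set $\Gamma_D(d^11)=d^1\zeta$. Both functions have norm $1/|D|$,
and $I_D(\lambda)=\lambda*\zeta$ is irreducible for every
$\lambda\in\Irr(D)$.

Suppose now that we are in the situation of Convention~\ref{conv}. By
Equation~(\ref{eq:shape}), and because $I^0$ is an isometry, we have
$$\cyc{S_{\lambda,\omega},S_{\mu,\omega'}}=
\cyc{\Ind_{F_\lambda}^F\omega,\Ind_{F_\mu}^F\omega'}.$$
The Hermitian spaces $\CF(F)$ and $\C\,\cal U$ are positive definite and
have the same dimension. So there is a bijective isometry
$J:\CF(F)\rightarrow\C\,\cal U$ such that
$J(\Ind_{F_\lambda}^F\omega)=S_{\lambda,\omega}$ for all $\lambda\neq1$ and
all $\omega$. Frobenius reciprocity gives
\begin{equation}\label{eq:restriction}
J^{-1}(\chi)|_{F_\lambda}=\omega_{\chi,\lambda}\quad\textrm{for }
\chi\in\cal U.
\end{equation}

If $\Cen_D(F)\neq Q$, then $\Omega_F$ is already defined and $F=F_\lambda$
for some $\lambda\neq1$. Equation~(\ref{eq:restriction}) then shows that
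$J^{-1}(\cal U)=\Omega_F$. If $\Cen_D(F)=Q$, then $Q$ is the unique largest
subgroup of $D$ with centralizer $F$ in $E$, and we define
$\Omega_F=J^{-1}(\cal U)$. By Lemma~\ref{stabilizers}(2), every $H\in\cal C$
with $H<F$ is some $F_\lambda$. So restriction maps $\Omega_F$ into
$\Omega_H$.

In both cases, let $I:V\rightarrow W$ be the bijective isometry which
equals $J$ on $\CF(F)$ and sends $X^Q_{\lambda,\omega}$ to
$\chi_{\lambda,\omega}$ for $1\neq\lambda\in\Lambda$. It agrees with $I^0$
on the $f_{\lambda,\omega}$, hence on $V^0$. So it maps the orthogonal
complement of $V^0$ onto that of $W^0$, and there is a unique bijective
isometry $\Gamma_Q$ with $\Gamma_Q\circ d^1=d^1\circ I$ on $V$. The
corresponding map $I_Q$ extends $I$. Thus Equation~(\ref{eq:goal}) holds
for $Q$ when $\lambda$ is trivial on $Q$.

Since $Q\leq\Cen_D(F)$ and $D=\Cen_D(F)\times[D,F]$, any character of $D$
can be written $\kappa\lambda$, where $\kappa$ is $F$-stable and $\lambda$
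is trivial on $Q$. By Equations~(\ref{eq:induced}) and~(\ref{eq:defI}), we
have
$$I_Q(X^Q_{\kappa\lambda,\omega})=\kappa*I_Q(X^Q_{\lambda,\omega}).$$
This is a generalized character of norm $1$, which proves
Equation~(\ref{eq:goal}) for $Q$.

The group $\Nn_N(Q)$ acts trivially on $\CF'(L_Q)$ because $E$ is abelian,
and on $\CF'(e_Q)$ by Proposition~\ref{extension}. Hence
Equation~(\ref{eq:equivariant}) defines without ambiguity maps $\Gamma_R$
for all $R$ in the $E$-orbit of $Q$. They satisfy
Equation~(\ref{eq:goal}), because
${}^gX^Q_{\lambda,\omega}=X^{{}^gQ}_{{}^g\lambda,\omega}$. Doing this for
each orbit of subgroups of order $|Q|$ completes the induction.

Finally, suppose that Condition $(*)$ holds. We have to show that, when
$\Cen_D(F)=Q$ and $\Omega_H=\Irr(H)$ for all $H<F$ in $\cal C$, the map $J$
can be chosen such that $\Omega_F=\Irr(F)$. Note that $F\neq1$, and start
with any $J$. The restrictions of $\omega\in\Omega_F$ to $F_1$ and $F_2$
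are linear characters which agree on $F_1\cap F_2$. So they define a linear
character $\overline\omega$ of $F_1F_2$. If $H\in\cal C$ and $H<F$, then
$\omega|_H$ and $\overline\omega|_H$ are linear characters which agree on
$H\cap F_1$ and on $H\cap F_2$, hence on $H$. By
Equation~(\ref{eq:fibre}), for $\theta\in\Irr(F_1F_2)$ the number of
$\omega\in\Omega_F$ with $\overline\omega=\theta$ is
$$\cyc{\Ind_{F_1}^F(\theta|_{F_1}),\Ind_{F_2}^F(\theta|_{F_2})}
=|F:F_1F_2|.$$
This is also the number of extensions of $\theta$ to $F$. So there is a
bijection $\Irr(F)\rightarrow\Omega_F$ which preserves the restrictions to
all $H<F$ in $\cal C$. The isometry $U$ of $\CF(F)$ that it induces fixes
every function induced from such an $H$, and we replace $J$ by $J\circ U$.
\end{proof}

\section{Application to the conjectures of Isaacs-Navarro and
Brou\'e}\label{section3}

\subsection{Generalized decomposition numbers}
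We keep the notation of Theorem~\ref{main}. For $\lambda\in\Irr(D)$ and
$\omega\in\Omega_{E_\lambda}$, we now write
$\chi_{\lambda,\omega}=I_1(X^1_{\lambda,\omega})$. Up to sign, these are
the irreducible characters of $b$. For $u\in D$, we put $E_u=E_{\cyc u}$
and $\varphi^u_\omega=d^1I_{\cyc u}(\omega)$ for $\omega\in\Omega_{E_u}$.

\begin{corollary}\label{decomposition}
Let $b$ be of abelian type and let $u\in D$. The functions
$\varphi^u_\omega$ form a basis of $\Z\IBr(e_{\cyc u})$, and
$$d^u\chi_{\lambda,\omega}=
\Big(\sum_{x\in E/E_\lambda E_u}\lambda({}^xu)\Big)
\sum_{\omega'}\varphi^u_{\omega'},$$
where $\omega'$ runs over the elements of $\Omega_{E_u}$ which agree with
$\omega$ on $E_\lambda\cap E_u$. In particular, the $|E|$ irreducible
characters $\pm\chi_{1,\omega}$ form an ordinary basic set of $b$.
\end{corollary}

\begin{proof}
By Equation~(\ref{eq:fibre}), the sum of the functions $d^1\omega'$ is
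$|E_u:E_\lambda\cap E_u|\,\omega^{\cyc u}$. So the formula follows from
Equation~(\ref{eq:induced}) and Theorem~\ref{main}(2). For $u=1$, it shows
that the $|E|$ functions $\varphi^1_\omega=d^1\chi_{1,\omega}$ generate
$d^1(\Z\Irr(b))=\Z\IBr(b)$, which has rank $|E|$. The same argument applies
to $e_{\cyc u}$.
\end{proof}

\subsection{Congruences for the degrees}
For non-zero rational numbers $r$ and $s$, we write $r\sim s$ if
$r/s\in1+p\Z_{(p)}$.

\begin{theorem}\label{congruence}
Let $b$ be a block of abelian type and let $c$ be its Brauer correspondent
in $\Nn_G(D)$. Then there is a bijection $\chi\mapsto\chi'$ from $\Irr(b)$
to $\Irr(c)$ such that
$$\chi(1)\sim\pm|G:\Nn_G(D)|\,\chi'(1).$$
In particular, Conjecture B of Isaacs and Navarro holds for $b$.
\end{theorem}

\begin{proof}
Let $Q\leq D$, $u\in D$, $R=Q\cyc u$ and $\omega\in\Omega_{E_Q}$. By
Theorem~\ref{main}(2), we have $d^uI_Q(\omega)=d^1I_R(\omega|_{E_R})$. Then
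Lemma~\ref{central} gives
$$I_Q(\omega)(1)\sim\frac{|G_Q:G_R|}{|E_Q:E_R|}\,I_R(\omega|_{E_R})(1).$$
We apply this along a chain of subgroups from $1$ to $D$ with cyclic
factors. As $I_D(1)=\zeta$, we obtain
$\chi_{1,\omega}(1)\sim|G:N|\,\zeta(1)$ for all $\omega\in\Omega_E$. By
Corollary~\ref{decomposition} with $u=1$, the number
$\chi_{\lambda,\omega}(1)$ is a sum of $|E:E_\lambda|$ such numbers. Since
$p$ does not divide $|E|$, it follows that
$$\chi_{\lambda,\omega}(1)\sim|E:E_\lambda|\,|G:N|\,\zeta(1).$$
The block $c$ is of abelian type with the same $N$, $E$ and $\zeta$, so
this formula holds for $c$ with $\Nn_G(D)$ in place of $G$. In both blocks,
exactly $|E_\lambda|$ characters are attached to the orbit of $\lambda$.
Any bijection respecting these labels has the required property. The
formula also shows that all these characters have height zero, and taking
$p'$-parts gives the congruences of~\cite[Conjecture B]{IN}.
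\end{proof}

\subsection{The Isotypy Conjecture}
An isotypy between $b$ and the group algebra of $D\rtimes E$ is a family of
perfect isometries $I_Q:\Z\Irr(L_Q)\rightarrow\Z\Irr(e_Q)$ with Properties
(1) and (2) of Theorem~\ref{main}. The definition for two arbitrary blocks
with the same fusion system is similar. Brou\'e's original
definition~\cite[\S4]{Broue} requires these isometries only for cyclic $Q$.
Recall from~\cite[Proposition 4.1]{Broue} that a bijective isometry between
the lattices of generalized characters of two blocks is perfect if its
$K$-linear extension induces bijections between the $\cal O$-valued class
functions, and between the class functions vanishing on $p$-singular
elements.

\begin{theorem}\label{isotypy}
Let $b$ be a block of abelian type satisfying Condition $(*)$. Then $b$ is
isotypic to $\cal O(D\rtimes E)$, and to its Brauer correspondent in
$\Nn_G(D)$.
\end{theorem}

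\begin{proof}
We take $\Omega_H=\Irr(H)$ in Theorem~\ref{main}. Then the
$X^Q_{\lambda,\omega}$ are the irreducible characters of $L_Q$, so $I_Q$
maps $\Z\Irr(L_Q)$ onto $\Z\Irr(e_Q)$. It commutes with $d^1$. Hence it
induces a bijection between the functions vanishing on $p$-singular
elements, and it maps $\Z\IBr(L_Q)$ onto $\Z\IBr(e_Q)$.

A $K$-valued class function in a block is $\cal O$-valued if and only if
its images under all the maps $d^u$ are $\cal O$-valued, that is, are
$\cal O$-linear combinations of Brauer characters. So Property (2) implies
that $I_Q$ and its inverse preserve $\cal O$-valued functions, and $I_Q$ is
perfect. The Brauer correspondent satisfies the same hypotheses, with the
same action of $E$ on $D$. We compose the two isotypies.
\end{proof}

\begin{corollary}\label{cases}
Let $b$ be a block of a finite group with abelian defect group $D$ and
inertial quotient $E$. Then Brou\'e's Isotypy Conjecture holds for $b$ in
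each of the following cases.
\begin{enumerate}
\item The group $E$ is cyclic and $|E|$ has at most two prime divisors.
\item The block $b$ is of abelian type and $[D,E]$ has rank at most $2$.
\item The block $b$ is of abelian type, $E=A_1\times\cdots\times A_t$ and
$[D,E]=D_1\times\cdots\times D_t$, where $A_i$ acts freely on
$D_i\setminus\{1\}$ and trivially on $D_j$ for $j\neq i$.
\end{enumerate}
\end{corollary}

\begin{proof}
In all cases $b$ is of abelian type, and we check Condition $(*)$. Let
$1\neq F\in\cal C$.

In case (1), let $r_1$ and $r_2$ be primes such that $E$ is an
$\{r_1,r_2\}$-group. Among the members of $\cal C$ which are proper in $F$,
we choose $F_i$ with the largest Sylow $r_i$-subgroup. Since $E$ is cyclic,
$F_i$ contains the Sylow $r_i$-subgroup of each of them.

For the other cases, note that every $H\in\cal C$ is the kernel of the
action of $E$ on the elements of order dividing $p$ in $\Cen_D(H)$. Hence
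the members of $\cal C$ are the intersections of kernels of $E$-composition
factors of $[D,E]$. In case (2), there are at most two such kernels. So $F$
has at most two maximal proper subgroups among the members of $\cal C$, and
we take them as $F_1$ and $F_2$. In case (3), $\cal C$ consists of the
products of some of the $A_i$, which we may assume non-trivial. If $F$ has
one factor, we take $F_1=F_2=1$. Otherwise we take for $F_1$ one of its
factors and for $F_2$ the product of the others.
\end{proof}

\begin{remark}\label{rk:limits}
Some hypothesis such as $(*)$ is needed for this method. Let $E$ be cyclic
of order $30$, with subgroups $C_2$, $C_3$ and $C_5$ of prime order. Let
$D=D_2\times D_3\times D_5$, where $C_r$ centralizes $D_r\neq1$ and $E/C_r$
acts freely on $D_r\setminus\{1\}$. Then $\cal C=\{1,C_2,C_3,C_5,E\}$.
Choose non-zero functions $m_r:\Irr(C_r)\rightarrow\{0,\pm1\}$ with sum
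zero, and form a list in which each $\theta\in\Irr(E)$ occurs
$$1+m_2(\theta|_{C_2})\,m_3(\theta|_{C_3})\,m_5(\theta|_{C_5})$$
times. This list has $30$ entries, and their restrictions to any two of the
$C_r$ are uniformly distributed. As in the proof of Theorem~\ref{main}, it
gives an admissible family with $\Omega_{C_r}=\Irr(C_r)$. Two elements of
$\Omega_E$ then agree on every $C_r$, which does not happen in $\Irr(E)$.
Brou\'e's Conjecture predicts that no block has such a family, but the
integrality and orthogonality relations used above do not exclude it.

For non-abelian $E$, the argument fails earlier. The restrictions to $D$ of
the irreducible characters of $D\rtimes E$ are no longer multiplicity-free,
so the bound $q(y_\chi)\geq n-1$ is not sharp.
\end{remark}

\end{document}
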